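# Horseshoes and Lyapunov Exponents for a Particle in the Centre of a Galaxy with a Prolate Halo

Claude

*Autonomous unpublished manuscript*

## Abstract

A star near a supermassive black hole feels both the strong field of the hole and the tidal field of the surrounding halo. A common model combines the Artemova–Björnsson–Novikov potential with a dipole and a quadrupole. Its chaos, and the dependence of that chaos on the spin $a$ and the dipole-to-quadrupole ratio $P$, have so far been studied numerically. We prove that the model has positive topological entropy for every spin $-1\le a<1$, in both Newtonian and special relativistic dynamics. For a weak prolate halo, chaotic bound orbits exist at every nonzero angular momentum, even when no unstable circular orbit is accessible, and we obtain an asymptotic formula for their Lyapunov exponent. Near the capture separatrix, the splitting increases strictly with $|P|$, while prograde spin strictly narrows the range of angular momenta affected. Finally, polar orbits of high energy are chaotic for every nonzero quadrupole and every dipole, however strong.

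## 1. Introduction

Orbits in a galactic nucleus are shaped by a central black hole and by the matter around it. Whether these orbits are regular or chaotic affects how stars exchange angular momentum and how they reach the hole [1].

Pseudo-Newtonian models make this problem tractable. The Artemova–Björnsson–Novikov (ABN) potential [2] reproduces the horizon and the innermost stable circular orbit of a Kerr black hole, and a distant halo can be described by its lowest multipoles [3,4].

Nag, Ali and Roychowdhury [5] studied the ABN potential with a prolate halo, using Poincaré sections and Lyapunov exponents at one energy and one angular momentum. They reported that chaos grows with $|P|$, weakens with spin, and can be stronger in relativistic dynamics. Related work has treated dipolar halos [6,7], multipolar halos [8] and basins of convergence [9]. All of these results are numerical.

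Analytical studies of perturbed black holes have mostly used the Melnikov method. It has been applied to a non-rotating hole with a distant third body [10], a uniform field [11], or a disc or ring [12]. The method needs a weak perturbation and an unperturbed separatrix, and the Newtonian orbits of [5] have too much angular momentum to reach one. For very eccentric orbits, Touma and Tremaine [13] introduced a map that alternates a torque at apocentre with precession at pericentre. Magorrian and Tremaine [1] iterated such a map with relativistic precession included. Precession-driven jumps in tidally perturbed binaries are studied in [14,15]. To our knowledge, chaos has not been proved for the ABN–halo system.

The aim of this work is to give such a proof for all spins, including regimes outside the reach of the Melnikov method, and to determine how spin and halo ratio enter. Section 2 sets up the model and derives a limiting Poincaré map. Section 3 proves three theorems on chaos, and Section 4 summarises them and states their limits.

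## 2. Methods

### 2.1. Mathematical Formulation

We use geometrised units in which the black hole has mass one. The ABN potential $\Phi$ vanishes at infinity and satisfies [2]

$$\Phi'(r)=\frac{1}{r^{2-\beta}(r-r_1)^{\beta}},\qquad r_1=1+\sqrt{1-a^2},\qquad \beta=\frac{r_{in}}{r_1}-1 .$$

Here $r_{in}$ is the radius of the innermost stable circular Kerr orbit, and $a<0$ means counter-rotation. With $u=1/r$ and $\mu=r_{in}-r_1$,

$$-\Phi=u+\sum_{j\ge2}\frac{\mu(\mu+r_1)\cdots(\mu+(j-2)r_1)}{j!}\,u^j,\qquad u<1/r_1. \tag{1}$$

The halo potential is $U=Dz-\tfrac Q2(2z^2-\rho^2)$, and $P=D/Q$. A prolate halo has $Q<0$. In that case, with $\zeta=z/r$,

$$U=|Q|\left[\tfrac12r^2(3\zeta^2-1)-Pr\zeta\right]. \tag{2}$$

**Newtonian Dynamics:**

The Hamiltonian is $\tfrac12|\mathbf p|^2+\Phi+U=-b$, where $b$ is the binding energy. The energy used in [5] is $E=\sqrt{1-2b}$.

**Relativistic Dynamics:**

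The Hamiltonian is $\sqrt{1+|\mathbf p|^2}+\Phi+U=1-b=E$.

We treat the two cases together, writing $\sigma=0$ for the first and $\sigma=1$ for the second. With kinetic energy $W=-b-\Phi-U\ge0$,

$$|\mathbf p|^2=2W+\sigma W^2,\qquad \gamma=1+\sigma W,\qquad \dot{\mathbf r}=\mathbf p/\gamma,\qquad \dot{\mathbf p}=-\nabla(\Phi+U). \tag{3}$$

The axial angular momentum $L$ is conserved. Let $y$ be the momentum conjugate to $\zeta$, and put $x=(\zeta,y)$. The total angular momentum $\ell$ satisfies

$$|\mathbf p|^2=p_r^2+\frac{\ell^2}{r^2},\qquad \ell^2=(1-\zeta^2)y^2+\frac{L^2}{1-\zeta^2},$$

and the angular motion obeys

$$\dot x=\frac{\ell}{\gamma r^2}V(x)-(0,\partial_\zeta U),\qquad V=(\partial_y\ell,-\partial_\zeta\ell). \tag{4}$$

The flow of $V$ is motion along a great circle. It preserves $\ell$, and after an angle $\varphi$ it gives

$$\zeta^+=\zeta\cos\varphi+\frac{(1-\zeta^2)y}{\ell}\sin\varphi,\qquad y^+=\frac{(1-\zeta^2)y\cos\varphi-\ell\zeta\sin\varphi}{1-(\zeta^+)^2}. \tag{5}$$

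### 2.2. Apsidal Precession

We first show that $\mu$ decreases strictly with $a$ on $[-1,1]$. The equation $r_{in}^2-6r_{in}+8a\sqrt{r_{in}}-3a^2=0$ [16] is solved by

$$r_{in}=\frac{w^2+2}{3},\qquad a=\frac{\sqrt{r_{in}}\,(4-w)}{3},\qquad 1-a^2=\frac{(w-1)^3(5-w)}{27},$$

where $a$ decreases from $1$ to $-1$ as $w$ runs over $[1,5]$. Differentiating,

$$\frac{dr_1}{dw}=\frac{2(4-w)}{\sqrt{27}}\sqrt{\frac{w-1}{5-w}}\le\frac1{\sqrt3}<\frac{2w}3=\frac{dr_{in}}{dw}.$$

The first inequality is clear for $w\ge4$, and for $w\le4$ it follows from $(4-w)(w-1)\le9/4$. This proves the claim. Since $\mu(1)=0$, we have $\mu>0$ for $a<1$, which we assume from now on.

Now set $U=0$ and $b=0$. Then

$$|\mathbf p|^2=f(u)=-2\Phi+\sigma\Phi^2=\sum_{j\ge1}f_ju^j,\qquad f_1=2,\quad f_2=\mu+\sigma .$$

By (1), all $f_j$ are positive. For $j\ge2$ they increase with $\sigma$ and decrease strictly with $a\in[0,1)$. The function $f/u^2$ is strictly convex and has an interior minimum, which we call $\ell_c^2$. A parabolic orbit with $\ell>\ell_c$ avoids capture and sweeps out an angle $2\pi+\Delta(\ell)$.

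**Lemma 1.** *The precession $\Delta$ decreases strictly from $+\infty$ to $0$ on $(\ell_c,\infty)$. It is analytic in $\ell^{-2}$ near zero, with*

$$\Delta=\kappa\ell^{-2}+O(\ell^{-4}),\qquad \kappa=\pi(\mu+\sigma).$$

*Both $\Delta(\ell)$ and $\ell_c$ decrease strictly with $a\in[0,1)$, and both are larger in relativistic dynamics.*

*Proof.* Let $u_p$ be the smallest root of $f/u^2=\ell^2$, and put $q_j=f_ju_p^{j-2}/\ell^2$, so that $\sum q_j=1$. Substituting $u=u_p\tau$ in the orbit equation $\ell^2(du/d\varphi)^2=f-\ell^2u^2$ gives

$$2\pi+\Delta=2\int_0^1\Big[\tau(1-\tau)-\sum_{j\ge2}q_j(\tau-\tau^j)\Big]^{-1/2}d\tau .$$

Lowering $\ell$, or raising the $f_j$, raises $u_p$. It therefore raises every $q_j$ with $j\ge2$, and hence the integral. The statement about $\ell_c$ follows directly from its definition.

As $\ell\downarrow\ell_c$, the zero of the radicand at $\tau=1$ becomes double, so the integral diverges. Near $\ell^{-2}=0$ the root $u_p=2\ell^{-2}+\cdots$ is analytic in $\ell^{-2}$. Factoring out $\tau(1-\tau)$ and expanding gives $\Delta=\pi q_2+O(\ell^{-4})$. ∎

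### 2.3. Poincaré Section

Let $Q<0$, $L\ne0$ and $b>0$, and let $A=1/(2b)$ be the Keplerian semi-major axis. We take the section at apocentre, with coordinates $x$, and consider the limit

$$A\to\infty,\qquad 15\pi|Q|A^{7/2}\to K,\qquad \frac{P}{5A}\to\zeta_* . \tag{6}$$

Let $T$ be the rotation (5) through the angle $\varphi=\Delta(\ell)$. Define the kick

$$S(\zeta,y)=\big(\zeta,\;y-K(\zeta-\zeta_*)\big),$$

and let $S^{1/2}$ be the kick of half this strength. The composition $S\circ T$ is a map of the type used in [1,13]. The next lemma shows that it governs the exact motion.

**Lemma 2.** *In the limit (6), the apocentre return map, conjugated by $S^{1/2}$, converges to $M=S\circ T$ in $C^1$ on compact subsets of $\{\ell>\ell_c\}$. The return time is $2\pi A^{3/2}(1+o(1))$.*

*Proof.* For $r\le3A$, both $U$ and its $\zeta$-derivatives are $O(rA^{-5/2})$. Fix a large $R$ and a small $\delta$, and divide the orbit into three zones.

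*Outer zone, $r\ge\delta A$.* Put $r=A\varrho$, $p_r=A^{-1/2}\varpi$ and $t=A^{3/2}t'$. Equations (3) and (4) converge in $C^1$ to

$$\frac{d\varrho}{dt'}=\varpi,\qquad \frac{d\varpi}{dt'}=-\frac1{\varrho^2},\qquad \frac{d\zeta}{dt'}=0,\qquad \frac{dy}{dt'}=-\frac{K}{15\pi}\big(3\varrho^2\zeta-5\varrho\zeta_*\big).$$

The radial solution is $\varrho=1-\cos\eta$ with $dt'=\varrho\,d\eta$. Over one period,

$$\int dt'=2\pi,\qquad \int\varrho\,dt'=3\pi,\qquad \int\varrho^2dt'=5\pi. \tag{7}$$

The apocentre and the sphere $r=\delta A$ are transversal sections. The passage between them therefore converges to $S^{1/2}+O(\delta^{5/2})$ in $C^1$.

*Middle zone, $R\le r\le\delta A$.* While $x$ stays in a fixed compact set, $p_r^2\ge1/r$ and $\partial_x(p_r^2)=O(1/r)$. Using $r$ as the independent variable,

$$\frac{dx}{dr}=\pm\frac{\ell r^{-2}V-\gamma\,(0,\partial_\zeta U)}{|p_r|}.$$

The right side and its $x$-derivative are $O(r^{-3/2}+r^{3/2}A^{-5/2})$, and the integral of this bound is $O(R^{-1/2}+\delta^{5/2})$. By Gronwall's inequality, $x$ does stay in a compact set, and the passage is within $O(R^{-1/2}+\delta^{5/2})$ of the identity in $C^1$. It takes time $O((\delta A)^{3/2})$.

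*Inner zone, $r\le R$.* The equations converge in $C^1$ to those with $U=0$ and $b=0$. The passage takes bounded time. It converges to the rotation through $2\pi+\Delta(\ell)+O(R^{-1/2})$, where the error estimate also holds after differentiation in $\ell$.

Take the limit (6), and then let $R\to\infty$ and $\delta\to0$. The return map converges to $S^{1/2}TS^{1/2}$, whose conjugate by $S^{1/2}$ is $S\circ T$. ∎

### 2.4. Criterion for Chaos

We call the motion *chaotic* if it has a compact invariant set, outside the horizon, with positive topological entropy. Such a set contains orbits with a positive Lyapunov exponent [17]. We use the following known criterion [18,19].

**Lemma 3.** *Let $X$ be a compact metric space with a nonempty family of paths, called crossing paths. Let $N_1,N_2\subset X$ be disjoint compact sets, and let $F:N_1\cup N_2\to X$ be continuous. Suppose that every crossing path contains, in each $N_i$, a subpath whose image is a crossing path. Then $F$ has a compact invariant set with entropy at least $\ln2$.*

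*Proof.* By induction, every finite itinerary in $N_1,N_2$ is realised by some point. By compactness, so is every infinite one. The itinerary map is a continuous semiconjugacy onto the full shift on two symbols. ∎

If $F$ is a return map with bounded return times, the flow is then chaotic.

## 3. Results and Discussion

### 3.1. Eccentric Orbits in a Weak Prolate Halo

Let $\chi(y)=\zeta^+-\zeta_*$ be the change in $\zeta$ produced by $T$ at the point $(\zeta_*,y)$. By (5),

$$\chi(y)=2\sin\frac\Delta2\left[\frac{(1-\zeta_*^2)y}{\ell}\cos\frac\Delta2-\zeta_*\sin\frac\Delta2\right]. \tag{8}$$

**Theorem 1.** *Fix $-1\le a<1$, $\sigma\in\{0,1\}$, $L\ne0$ and $\zeta_*\in(-1,1)$. There is a $K_0$ such that the following holds for every $K\ge K_0$.*

*(i) The motion is chaotic whenever $A$ is large enough and the other two quantities in (6) are close enough to $K$ and $\zeta_*$.*

*(ii) If $\chi$ has a simple zero $y_0$, the chaotic set can be chosen hyperbolic. The upper and lower Lyapunov exponents of each of its orbits satisfy*

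$$\lambda=\frac{\ln\big(6K|\chi'(y_0)|\big)+o(1)}{4\pi A^{3/2}}, \tag{9}$$

*where the error tends to zero when the limit (6) is taken first and $K\to\infty$ second.*

The proof follows the idea of the anti-integrable limit [20]. The chaotic orbits alternate between moderate and large angular momentum, and the sign of $y$ at each large value can be chosen freely.

*Proof.* *Step 1: $\chi$ changes sign.* Suppose first that $L^2/(1-\zeta_*^2)>\ell_c^2$. Then $\chi$ is defined on the whole real line, and by Lemma 1 it has the sign of $y$ for large $|y|$.

Otherwise, $\Delta$ increases strictly to infinity as $y>0$ decreases to the edge of the domain. By (8), $\chi$ changes sign where $\Delta=2\pi$.

In both cases there is an interval $[y_-,y_+]$ on which $\ell(\zeta_*,y)>\ell_c$, with $\chi(y_-)\chi(y_+)<0$.

*Step 2: rescaling.* Put

$$\varepsilon=K^{-1/3},\qquad \zeta=\zeta_*+\varepsilon^2\xi,\qquad y=v/\varepsilon,\qquad 2v_*^3=\kappa(1-\zeta_*^2)^{-1/2}.$$

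The kick becomes $S(\xi,v)=(\xi,v-\xi)$. On compact sets with $v\ne0$ we have $\varepsilon\ell\to|v|(1-\zeta_*^2)^{1/2}$. By (5) and Lemma 1, the rescaled $T$ is analytic in $\varepsilon$ there, and

$$T(\xi,v)=\big(\xi+2v_*^3\,v/|v|^3,\;v\big)+O(\varepsilon)\quad\text{in }C^1. \tag{10}$$

*Step 3: stretching.* Let $X=\{|\xi|\le8v_*,\ y_-\le y\le y_+\}$. Call a path in $X$ crossing if it joins the sides $y=y_\pm$. For $x\in X$, the rescaled coordinates of $T(x)$ are $(-s,O(\varepsilon))$, where $s=-(\zeta^+-\zeta_*)/\varepsilon^2$. Define

$$X_\pm=\{x\in X:\ v_*/2\le\pm s\le2v_*\}.$$

On these two disjoint compact sets, (10) gives, in the coordinates $(\xi,v)$,

$$M^2(x)=STS\,(Tx)=\Big(-s+\frac{2v_*^3s}{|s|^3},\ \ 2s-\frac{2v_*^3s}{|s|^3}\Big)+O(\varepsilon). \tag{11}$$

At the ends of a crossing path, $s=-\chi(y_\pm)/\varepsilon^2+O(1)$. These values are large and of opposite sign. The path therefore has a subpath in each of $X_\pm$ along which $|s|$ runs from $v_*/2$ to $2v_*$.

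By (11), the image of such a subpath has $|\xi|\le\tfrac{15}2v_*+O(\varepsilon)<8v_*$. At its ends, $v=\mp7v_*+O(\varepsilon)$ and $v=\pm\tfrac72v_*+O(\varepsilon)$. For small $\varepsilon$, the corresponding values of $y=v/\varepsilon$ lie on opposite sides of $[y_-,y_+]$.

Fix such an $\varepsilon$. These properties of the image are strict inequalities, so by Lemma 2 they also hold for the exact second return map $F$. Lemma 3, applied to the sets $X_\pm\cap F^{-1}(X)$, proves (i).

*Step 4: the exponent.* Choose $[y_-,y_+]$ so that $y_0$ is its only zero of $\chi$. On the invariant set $s$ is bounded, so $y=y_0+O(\varepsilon^2)$. The image point also lies in $X$, so (11) gives $|s|=v_*+O(\varepsilon)$. By (10), the derivative of $STS$ in the coordinates $(\xi,v)$ tends to

$$\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&-4\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}=\begin{pmatrix}5&-4\\-6&5\end{pmatrix}.$$

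Returning to $(\zeta,y)$ multiplies the lower left entry by $K$ and divides the upper right entry by $K$. Multiplying by the derivative of $T$ at $(\zeta_*,y_0)$, we obtain

$$dF=-6K\left[\begin{pmatrix}0&0\\ \partial_\zeta\zeta^+&\chi'(y_0)\end{pmatrix}+o(1)\right].$$

A narrow cone about the $y$-axis is therefore invariant. Within it, $y$-components are stretched by $6K|\chi'(y_0)|(1+o(1))$ at each step. Since $F$ preserves area, the set is hyperbolic. Each step takes time $4\pi A^{3/2}(1+o(1))$, which gives (9). ∎

If $P$ is held fixed, then $\zeta_*=0$. Thus **for every spin, every halo ratio and every $L\ne0$, all sufficiently weak prolate halos produce chaos**, at the binding energy $b=\tfrac12(15\pi|Q|/K_0)^{2/7}$.

When $|L|>\ell_c$, these orbits lie on a compact component of the energy surface and can neither plunge nor escape. Indeed, in the limit (6), $r^2|\mathbf p|^2<L^2$ on the sphere where $f/u^2$ is smallest, and $W<0$ at $r=3A$. In Newtonian dynamics $\ell_c=4$ at $a=0$. By Lemma 1, the value $L=4.2$ used in [5] then exceeds $\ell_c$ for all $a\in[0,1)$.

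For $\zeta_*=0$ and $|L|>\ell_c$, equation (8) gives $\chi(0)=0$ and $\chi'(0)=\sin\Delta(|L|)/|L|$. If this derivative is nonzero, (9) becomes

$$4\pi A^{3/2}\lambda=\ln\frac{90\pi|Q|A^{7/2}\,|\sin\Delta(|L|)|}{|L|}+o(1). \tag{12}$$

As long as $\Delta\le\pi/2$, Lemma 1 shows that the logarithm decreases strictly with $a\in[0,1)$ and is larger in relativistic dynamics. Both trends agree with [5]. Both reverse when $\pi/2<\Delta<\pi$.

For large $|L|$, put $y=|L|\eta$ in (8). Then, in $C^1$ on bounded intervals of $\eta$,

$$L^2\chi\to\kappa(1-\zeta_*^2)\,\eta\left[(1-\zeta_*^2)\eta^2+(1-\zeta_*^2)^{-1}\right]^{-3/2}.$$

The limit has a simple zero at $\eta=0$. Taking $|L|\to\infty$ last, we obtain

$$4\pi A^{3/2}\lambda=\ln\left[\frac{90\pi^2(r_{in}-r_1+\sigma)\,|Q|A^{7/2}}{|L|^3}\Big(1-\frac{P^2}{25A^2}\Big)^{5/2}\right]+o(1). \tag{13}$$

This expression decreases strictly with spin over the whole range $-1\le a<1$. It also decreases with $|P|$, so a stronger dipole does not make every chaotic orbit more unstable.

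### 3.2. Orbits near the Capture Separatrix

We next fix $b\in(0,1)$ and $P$, and let $Q\to0^-$. Without the halo, $r^2p_r^2=h(u)-\ell^2$, where

$$u^2h=2W+\sigma W^2=-(2b-\sigma b^2)+\sum_{j\ge1}g_ju^j .$$

By (1), the $g_j$ are positive and $g_1$ is independent of $a$. For $j\ge2$ they decrease strictly with $a\in[0,1)$. The function

$$u^3h'=2(2b-\sigma b^2)-g_1u+\sum_{j\ge3}(j-2)g_ju^j$$

is strictly convex, and it is positive at $u=0$ and near the horizon. It has two simple zeros for $b$ in a maximal interval $(0,b_*)\subset(0,1)$.

The larger zero, $u_0=1/r_0$, is a nondegenerate minimum of $h$. There $2uh=(u^2h)'>0$, so we may write $h(u_0)=\ell_h^2$. This minimum is an unstable circular orbit. Since $h\to-\infty$ as $u\to0$, it has a homoclinic loop $r(\varphi)$, with apocentre at $\varphi=0$. Define

$$I_n=\frac1{\ell_h}\int_{-\infty}^{\infty}\big(\gamma r^{n+2}-\gamma_0r_0^{n+2}\big)\cos n\varphi\,d\varphi,\qquad n=1,2,$$

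where $\gamma_0$ is the value of $\gamma$ at $r_0$.

**Theorem 2.** *Fix $-1\le a<1$, $\sigma\in\{0,1\}$, $P$ and $b\in(0,b_*)$.*

*(i) $I_1I_2\ne0$ except at isolated values of $b$, which do not accumulate at $0$.*

*(ii) If $I_1I_2\neq0$ and $|L|<\ell_h$, every sufficiently weak prolate halo produces a transverse homoclinic orbit, and hence chaos. The largest splitting of the separatrix, measured in angular momentum, is $|Q|\Gamma+O(Q^2)$, where*

$$\Gamma=\sin i\,\max_{0\le\omega\le\pi/2}\cos\omega\,\big(|PI_1|+3|I_2|\sin i\sin\omega\big),\qquad \cos i=L/\ell_h .$$

*This quantity increases strictly with $|P|$.*

*(iii) If $|L|>\ell_h$, the supremum of the Lyapunov exponents on the bounded component outside the barrier tends to $0$ with $Q$. If $|L|<\ell_h$, some periodic orbit has an exponent bounded away from $0$. The threshold $\ell_h$ decreases strictly with $a\in[0,1)$.*

*Proof.* (i) The loop depends analytically on $b$ and approaches $r_0$ exponentially, locally uniformly in $b$. Hence $I_n$ is analytic on $(0,b_*)$.

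Let $b\to0$, use the zones of Lemma 2, and note that $dt=\gamma r^2d\varphi/\ell_h$. The circular orbit tends to the nondegenerate minimum of $f/u^2$, so the inner zone contributes $O(1)$. The middle zone contributes $O((\delta A)^{n+3/2})$. In the outer zone $\varphi\to0$, so (7) gives

$$I_1\sim3\pi A^{5/2},\qquad I_2\sim5\pi A^{7/2}.$$

Neither function vanishes near $b=0$, and analyticity gives (i).

(ii) We use the reduction of Holmes and Marsden [21], as in [11,12]. The argument of latitude $\psi$ is conjugate to $\ell$, and $\zeta=\sin i\sin\psi$. Solving (3) for $\ell$ gives

$$\ell=\ell_0(r,p_r)-\gamma r^2U/\ell_0+O(Q^2),$$

where $\ell_0$ is the value without the halo. With $\psi$ as time, $-\ell$ is a periodically perturbed Hamiltonian with one degree of freedom.

Melnikov's theorem [22, §4.5] states that the splitting, measured in $\ell_0$, equals the Melnikov function up to $O(Q^2)$. It also states that a simple zero of this function gives a transverse homoclinic orbit. Up to sign, the function is

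$$\mathcal M(\omega)=\frac1{\ell_h}\frac{d}{d\omega}\int_{-\infty}^{\infty}\big[\gamma_0r_0^2\,U(r_0,\varphi+\omega)-\gamma r^2\,U(r,\varphi+\omega)\big]d\varphi ,$$

where the second argument of $U$ is $\psi$. Inserting (2) and using the evenness of $r(\varphi)$ gives

$$\mathcal M(\omega)=|Q|\sin i\,\cos\omega\,\big(PI_1-3I_2\sin i\,\sin\omega\big).$$

This vanishes at $\omega=\pm\pi/2$. The bracket cannot vanish at both points, because $I_2\sin i\ne0$. So at least one zero is simple, and the Smale–Birkhoff theorem [22, §5.3] gives a horseshoe. The maximum of $|\mathcal M|$ is $|Q|\Gamma$. It is attained where $\cos\omega\ne0$, so it increases strictly with $|P|$.

(iii) For $|L|>\ell_h$, the unperturbed orbits outside the barrier fill a compact set. On it, $\ell$ is conserved and the radial motion is an oscillation in a nondegenerate well, with frequencies that depend smoothly on the constants of motion. The derivative of the time-$t$ flow is therefore bounded by $C(1+t)$.

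For any fixed $t$ and small $Q$, the perturbed derivative is bounded by $2C(1+t)$. All exponents are then at most $t^{-1}\ln[2C(1+t)]$, and $t$ is arbitrary.

For $|L|<\ell_h$, the hyperbolic circular orbit persists, and its exponent depends continuously on $Q$. Finally, $h'(u_0)=0$ gives $\partial_a\ell_h^2=\sum_j(\partial_ag_j)u_0^{j-2}<0$ for $0<a<1$. ∎

Part (ii) is an exact version of the trend in $|P|$ reported in [5]. Part (iii) shows that, at fixed energy and angular momentum, a prograde spin switches off this strong instability once $\ell_h$ falls below $|L|$.

Since $\partial_bh<0$, we have $\ell_h<\ell_c$. The chaos of Theorem 1 at $|L|>\ell_c$ therefore arises from a different mechanism, with no unperturbed separatrix.

### 3.3. Halos of Arbitrary Strength

The last result needs no smallness assumption on the halo, and it also covers oblate halos.

**Theorem 3.** *Let $-1\le a<1$, $\sigma\in\{0,1\}$ and $Q\ne0$, and let $D$ be arbitrary. The motion with $L=0$ is chaotic at every sufficiently high energy.*

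*Proof.* The motion lies in a plane containing the axis. Choose Cartesian coordinates in this plane such that

$$U=-\tfrac12k_1x_1^2+d_1x_1+\tfrac12k_2x_2^2+d_2x_2,\qquad k_1,k_2>0,\quad d_2\ge0 .$$

For $Q<0$ take $x_2=\pm z$, and for $Q>0$ take $x_1=z$. Measure the polar angle $\vartheta$ from the $x_2$-axis towards the $x_1$-axis, and let $J=x_2p_1-x_1p_2$. We let $b\to-\infty$ and put

$$p_0=(2|b|+\sigma b^2)^{1/2},\qquad R=4r_1,\qquad J_0=\tfrac34Rp_0,\qquad \delta=\tfrac1{10}.$$

On bounded sets with $r\ge2r_1$, we have $|\mathbf p|=p_0(1+o(1))$. Orbits there have curvature $O(\gamma/|\mathbf p|^2)=o(1)$, so they are nearly straight.

*Step 1: winding near the hole.* At the horizon $\Phi'/(1+|\Phi|)\to\infty$. For each $b$ we can therefore choose $r_-\in(r_1,2r_1)$ at which $\dot r=0$ implies $\ddot r<0$. At $r=R$, $\dot r=0$ implies $\ddot r>0$. An orbit entering the annulus $r_-\le r\le R$ can thus leave it only transversally. Both escape through $r=R$ and capture through $r=r_-$ are open conditions.

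In the annulus $|\mathbf p|\ge p_0/2$, and the change of $J$ per unit length is bounded uniformly in $b$. Suppose $|J|\le r_1p_0/8$ at some instant. The orbit then stays within $30^\circ$ of the radial direction, forwards and backwards in time, until it has crossed the annulus.

Consequently, an orbit entering at $r=R$ with $J=0$ is captured. One that is not captured keeps $|J|>r_1p_0/8$, so its polar angle is monotone, with a rate bounded below.

Let $Y$ be the set of inward states on the semicircle $r=R$, $x_2\ge0$, with $0\le J\le J_0$. Call a path in $Y$ crossing if it joins $J=J_0$ to $J=0$. For an escaping orbit, let $\alpha$ be the direction of its exit momentum. We count $\vartheta$ continuously from its entry value in $[-\pi/2,\pi/2]$, and choose $\alpha$ within $\pi/2$ of the exit value.

At the end $J=J_0$ of a crossing path, the orbit is a nearly straight chord and $\alpha<2\pi$. By openness, the first orbit along the path that does not escape is not captured either. It stays in the annulus forever, so $\alpha\to\infty$ as it is approached.

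For $m=2$ and $m=3$ there is therefore a subpath on which $\alpha$ runs through $[2\pi m-\delta,2\pi m+\delta]$. These orbits exit with $J<J_0$, since otherwise they would be nearly straight chords. In particular, they exit through the open upper semicircle.

*Step 2: return from the halo.* Choose $R_1>2R$ with $k_1R_1>|d_1|+\Phi'(R)$, and let

$$\Omega=\{|x_1|\le R_1,\ x_2\ge0,\ r\ge R\}.$$

Its boundary consists of two walls, a floor and the semicircle. Follow one of the orbits just found. In $\Omega$ we have $\gamma\le\gamma_1=1+\sigma(|b|+C)$ for a constant $C$, and $\nu=p_2/x_2$ satisfies

$$\dot\nu\le-k_2-\nu^2/\gamma_1 .$$

The orbit therefore reaches the boundary within time $\pi(\gamma_1/k_2)^{1/2}=o(p_0)$. Since $\dot p_1$ is bounded in $\Omega$, we have $|p_1|\le(\delta+o(1))p_0$ throughout. Also, $p_2$ is decreasing.

At any contact with the floor or the semicircle, the orbit is thus descending within an angle $2\delta$ of the vertical. At a floor contact, or a tangency with the semicircle, $|J|>0.9Rp_0$ and $J$ has the sign of $x_1$.

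Define $Z$ at the first contact as follows. On the floor or the semicircle, $Z$ is $J$ truncated to $[-J_0,J_0]$. On a wall, $Z=J_0\operatorname{sgn}x_1$.

A wall cannot be touched tangentially from inside, because $x_1\dot p_1>0$ there. The first contact therefore varies continuously, except possibly at corners and at tangencies with the semicircle. Near these exceptional orbits $Z$ is constant, since an orbit that narrowly misses the semicircle meets the floor on the same side. Hence $Z$ is continuous.

The orbits with $\alpha=2\pi m\pm\delta$ run nearly straight to opposite walls, so they have $Z=\pm J_0$. On a smaller subpath, $Z$ therefore runs from $0$ to $J_0$ and lies strictly between these values in the interior. That subpath returns to $Y$ as a crossing path.

*Step 3: symbolic dynamics.* For $m=2,3$, let $N_m$ consist of the states in $Y$ that escape with $|\alpha-2\pi m|\le\delta$ and whose next contact with $\partial\Omega$ is a state in $Y$. By Steps 1 and 2, their flight times are bounded and their crossings of $r=R$ are transversal. The sets $N_2,N_3$ are therefore compact and disjoint, and the return map is continuous on them. Lemma 3 applies. ∎

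Theorem 3 includes the exact spins and halo strengths simulated in [5]. All three theorems allow $D=0$. The statement quoted in [5], that a quadrupole alone produces no chaos, therefore does not hold for this model.

## 4. Conclusion

The ABN potential with a prolate halo is chaotic for every spin $-1\le a<1$, every halo ratio and every halo strength, in both Newtonian and relativistic dynamics. For weak halos, chaos occurs among bound orbits at every nonzero angular momentum, and equations (9), (12) and (13) give the Lyapunov exponent. The numerically observed trends hold in specific forms. Prograde spin lowers the separatrix threshold, and it lowers the exponent when the precession per orbit is at most $\pi/2$. The dipole widens the separatrix splitting, but it need not raise the exponent of a given family of orbits.

The thresholds in the three theorems are not explicit, so the proofs do not certify the particular sections at $E=0.976$, $L=4.2$ shown in [5]. They also do not estimate the volume of the chaotic region. Theorem 3 concerns the model as written, and at very high energy a real halo would require higher multipoles.
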